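\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\Delta}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Sharp decay of the mass along the mass-decreasing flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Haslhofer's conjecture that the ADM mass tends to zero along the mass-decreasing flow, for every asymptotically flat three-manifold with nonnegative integrable scalar curvature and every step size. We also find the leading term of the mass for large times. For initial metrics of order one the mass is $O(t^{-1/2})$, and this is sharp. For asymptotically Schwarzschild metrics it is $O(t^{-3/2})$. Moreover, all surgeries take place before a universal multiple of the square of the initial mass, and afterwards the metric converges uniformly to the Euclidean one. The last two statements also hold for the Ricci flow with surgery.
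\end{abstract}

\maketitle

\section{Introduction}
Consider a complete three-manifold $(M,g)$ that is asymptotically flat of order $\tau\in(\frac12,1]$ and whose scalar curvature is nonnegative and integrable. Its ADM mass \cite{ADM,Ba}, which we normalize as
\begin{equation}
m(g)=\lim_{r\to\infty}\int_{S_r}\left(\p_jg_{ij}-\p_ig_{jj}\right)dA^{i},
\end{equation}
is positive unless $(M,g)$ is Euclidean space \cite{SY,W}. The Ricci flow leaves the mass unchanged \cite{DM,OW}. Haslhofer \cite{H} obtained a flow that lowers it by alternating two operations: Ricci flow with surgery for a time $\eps$, and a conformal change to zero scalar curvature. He proved that this \emph{mass-decreasing flow} exists for all times, and conjectured that
\begin{equation}\label{conj}
\lim_{t\to\infty}m(g(t))=0.
\end{equation}
He derived \eqref{conj}, with the rate $m(g(t))\le C/t$, from the a priori assumption that a noncompact version $\lambda_{AF}$ of Perelman's energy satisfies $\lambda_{AF}\ge cm^2$ at all rescaling times.\\

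Several related results have appeared since. Lu, Qing and Zheng \cite{LQZ} proved short-time existence and monotonicity of the mass for the formal limit $\eps\to0$. Y.~Li \cite{YLi} showed that the Ricci flow itself, with sufficiently fine surgery, has only finitely many surgeries and converges to Euclidean space. His argument rests on Perelman's entropy, which is not conformally invariant, and in his setting the mass stays constant. Recently, Dong and Song \cite{DS2} solved a problem of Yau by showing that $(M,g)$ is bi-Lipschitz close to $\RR^3$ whenever $m(g)\int\abs{\mathrm{Rm}}^2$ is small. To our knowledge, \eqref{conj} has remained open.\\

In this article we prove \eqref{conj}, with no a priori assumption and no restriction on $\eps$. More precisely, we show that
\begin{equation}\label{intromain}
\sqrt{m(g(t))}=\tfrac12\norm{\p e^{t\Lap}h_0^{TT}}_{L^2(\RR^3)}+O(t^{\frac14-\tau}),\qquad m(g(t))=O(t^{\frac12-\tau}).
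\end{equation}
Here $h_0$ is any tensor on $\RR^3$ that agrees near infinity with the deviation of the initial metric from the Euclidean metric, $h_0^{TT}$ is its transverse traceless part, and $e^{t\Lap}$ is the Euclidean heat semigroup. Thus the leading term does not depend on $\eps$, on the topology, or on the surgeries.\\

In Section \ref{secflow}, we recall the construction of the flow and fix our conventions.\\

In Section \ref{secmon}, we bound a weighted space-time integral of $\abs{\Ric}^2$ by the initial mass (Theorem \ref{thmmon}). We replace $\lambda_{AF}$ by the energy of the operator $-2\Lap+R$, whose monotonicity on closed manifolds is due to Cao \cite{Cao} and J.-F.~Li \cite{JLi}. The main point is that this energy is exactly monotone at the surgery times, so that we never have to count surgeries.\\

In Section \ref{seclong1}, we prove that there are no surgeries after time $Cm(g_0)^2$, where $C$ is universal, and that the flow then converges to Euclidean space (Theorem \ref{thmreg}). The theorem includes the case $\eps=\infty$, where it gives a bound for the time of the last surgery of the Ricci flow that depends on the mass alone. The proof combines a weighted version of the theorem of Dong and Song with a stability estimate that is uniform in $\eps$.\\

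In Section \ref{seclong2}, we prove our main result \eqref{intromain} (Theorem \ref{thmmain}). The exponent $\frac12-\tau$ is sharp for every $\tau$. In particular, the a priori assumption of \cite{H} and the rate $C/t$ both fail for some metrics of order one (Corollary \ref{corsharp}). For asymptotically Schwarzschild metrics, on the other hand, we get the faster rate $Ct^{-3/2}$ (Corollary \ref{corschw}).\\

Section \ref{secopen} lists some questions that remain open.

\section{The flow and its basic properties}\label{secflow}

We write $g_E$ for the Euclidean metric, and $v=O_\infty(r^{-\beta})$ if $\abs{\p^jv}\le C_j(1+r)^{-\beta-j}$ for all $j\ge 0$. Fix $\tau\in(\frac12,1]$. We call a smooth, oriented, connected, complete three-manifold $(M,g)$ \emph{admissible} if its scalar curvature $R$ is nonnegative and integrable, and if the complement of a compact set carries a chart $z$ onto the exterior of a ball in which $g-g_E=O_\infty(r^{-\tau})$. The setting of \cite{H} is $\tau=1$.\\

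For $\alpha>0$ let
\begin{equation}
\lambda_\alpha(g)=\inf_w\int_M\left(\alpha\abs{\D w}^2+Rw^2\right)dV,
\end{equation}
where $w$ ranges over the Lipschitz functions with $w-1=O_\infty(r^{-\tau})$ near infinity. Thus $\lambda_4=\lambda_{AF}$. The infimum is attained by the solution of
\begin{equation}\label{eqw}
(-\alpha\Lap+R)w=0,\qquad w\to1\quad\textrm{at}\quad\infty,
\end{equation}
and $0<w\le1$ by the maximum principle. Existence and decay of $w$ follow from the theory of weighted spaces \cite{Ba}. In the borderline case $\tau=1$ one uses in addition that the Euclidean Laplacian of $w$ is integrable and $O(r^{-3})$, so that its Newtonian potential is $O(r^{-1})$.

For $\alpha=8$ the metric $w^4g$ is admissible and scalar flat, and
\begin{equation}\label{drop}
m(w^4g)=m(g)-\lambda_8(g).
\end{equation}
This is the computation in \cite[Thm.~3]{H}, in which the neglected boundary terms are $O(r^{1-2\tau})$. The positive mass theorem for $w^4g$ now gives
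\begin{equation}\label{chain}
0\le\lambda_2(g)\le\lambda_8(g)\le m(g).
\end{equation}

As in \cite{H}, we use the version of Perelman's Ricci flow with surgery \cite{P1,P2} constructed by Bessi\`eres, Besson and Maillot \cite[Thm.~5.5]{BBM}, and we keep only the component that contains the end. We need the following facts about it, see \cite[Secs.~2--3]{BBM}.
\begin{itemize}
\item The surgery times are discrete, and between them the flow is a complete Ricci flow with bounded curvature. The condition $R\ge0$ is preserved.
\item At a surgery time one cuts along the middle spheres of disjoint $\delta$-necks, attaches balls, and discards components. The metric is unchanged outside the balls. The necks lie in the region of high curvature, which in our case is compact.
\item After rescaling, each ball together with the adjacent half-neck is close to a large piece of the \emph{standard cap}, and converges smoothly to the standard cap as $\delta\to0$. The latter is a fixed metric $ds^2+\phi(s)^2g_{S^2}$ of nonnegative curvature on $\RR^3$. We normalize it so that $\phi=1$ for $s\ge s_0$, where $\{s\le s_0\}$ corresponds to the attached ball. Since $\phi$ is concave, $\phi'\ge0$ and $\phi\le1$.
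\end{itemize}
In this construction $\delta$ may be chosen as small as one wishes. \emph{We always take $\delta\le\delta_*$, where $\delta_*>0$ is a universal constant} determined in Lemma \ref{lemsurg} and Proposition \ref{propstab}. The surgery parameters are allowed to change from one step to the next.

\begin{definition}[{Haslhofer \cite{H}}]
Let $(M,g_0)$ be admissible, let $\eps>0$, and put $t_k=k\eps$. The \emph{mass-decreasing flow} $(M(t),g(t))_{t\ge0}$ starts at $g_0$ and is a Ricci flow with surgery on each interval $(t_{k-1},t_k]$. At time $t_k$, $k\ge1$, it is restarted from $g(t_k+)=w_k^4g(t_k)$, where $w_k$ solves \eqref{eqw} for $g(t_k)$ with $\alpha=8$.
\end{definition}

By the case $\eps=\infty$ we mean the Ricci flow with surgery on $[0,\infty)$, without conformal rescalings.\\

Along the Ricci flow we have $\p_tg=O_\infty(r^{-2-\tau})$ in the chart $z$, uniformly on bounded time intervals, see \cite[Thm.~2.2]{YLi} and its proof. Hence all time slices are admissible, and the mass changes only at the times $t_k$, where it drops by $\lambda_8(g(t_k))$. Throughout we assume that $m_0:=m(g_0)>0$, since otherwise the flow is the static Euclidean one.

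\section{A monotonicity formula}\label{secmon}

For an admissible metric $g$, write the minimizer for $\lambda_2(g)$ as $w=e^{-f/2}$. Then $f\ge0$, $f=O_\infty(r^{-\tau})$, and
\begin{equation}\label{eqf}
\Lap f-\tfrac12\abs{\D f}^2+R=0.
\end{equation}
Define
\begin{equation}
\cD(g)=\int_M\left(\abs{\Ric}^2+\abs{\Ric+\D^2f}^2\right)e^{-f}dV.
\end{equation}

\begin{theorem}\label{thmmon}
For every $\eps\in(0,\infty]$ we have
\begin{equation}
\int_0^\infty\cD(g(t))\,dt\le m_0.
\end{equation}
\end{theorem}

We first treat the surgery times. Let $\cE_U(w)=\int_U(2\abs{\D w}^2+Rw^2)dV$.

\begin{lemma}\label{lemsurg}
If $\delta_*$ is small enough, then surgery does not decrease $\lambda_2$.
\end{lemma}

\begin{proof}
Let $N_1,N_2$ be the halves of a surgery neck, $S$ its middle sphere, and $B$ the ball attached to $N_1$. We claim that for every positive solution $w$ of $(-2\Lap+R)w=0$ on $N_1\cup B$ there is a Lipschitz function $v\ge0$ on $N_2$ that equals $w$ on $S$, vanishes near the other end of $N_2$, and satisfies
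\begin{equation}\label{capclaim}
\cE_{N_2}(v)\le\cE_B(w).
\end{equation}

Suppose this fails for functions $w^j$ and parameters $\delta_j\to0$. Rescale the necks to unit radius and normalize $w^j$ to be $1$ at some point of $S$. By the Harnack inequality and elliptic estimates, a subsequence converges locally smoothly to a positive solution $w$ on the standard cap.

This solution is radial. Indeed, its coefficient $y(s)$ with respect to a spherical harmonic of eigenvalue $\mu$ solves
\begin{equation}\label{ode}
(\phi^2y')'=(\mu+\tfrac12R\phi^2)y,
\end{equation}
which reads $y''=(1+\mu)y$ for $s\ge s_0$. As $w>0$, the function $\abs{y}$ is bounded by a multiple of the spherical mean of $w$, which is $O(e^s)$. If $\mu>0$, this forces $y$ to decay exponentially. Multiplying \eqref{ode} by $y$ and integrating over $(0,\infty)$ then gives $y=0$.

So $w=w(s)$, and $w'\ge0$ by \eqref{ode}. We have $R\phi^2=2-2\phi'^2-4\phi\phi''$ and $\phi(0)=\phi'(s_0)=0$. Setting $v=\phi w$ and integrating by parts, we find
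\begin{align*}
\cE_{\{s\le s_0\}}(w)&=8\pi\int_0^{s_0}\left(\phi^2w'^2+w^2+\phi'^2w^2+4\phi\phi'ww'\right)ds\\
&=8\pi\int_0^{s_0}\left(v'^2+w^2+2\phi\phi'ww'\right)ds>8\pi\int_0^{s_0}\left(v'^2+v^2\right)ds.
\end{align*}
The last expression is the energy of $v$ on the unit cylinder $[0,s_0]\times S^2$, and $v(0)=0$, $v(s_0)=w(s_0)$. Use the neck coordinates to identify a collar of $S$ in $N_2$ with this cylinder, so that $S=\{s=s_0\}$. Let $v^j$ be the product of $v(s)/w(s_0)$ and $w^j|_S$, extended by zero. Since $w^j|_S\to w(s_0)$ in $C^1$, the energy of $v^j$ converges to that of $v$. Hence $v^j$ satisfies \eqref{capclaim} for large $j$. This contradiction proves the claim.

Now let $w$ be the minimizer after surgery. Regard it as a function on the presurgery manifold minus the middle spheres, with value zero on the discarded parts. On each neck $N=N_1\cup N_2$, let $v_i$ be the extension of $w|_{N_i}$ to $N$ given by the claim if $N_i$ survives, and let $v_i=0$ otherwise. Replace $w$ on $N$ by $\max(v_1,v_2)$. This produces a Lipschitz competitor before surgery. Since $R\ge0$, we have $\cE_N(\max(v_1,v_2))\le\cE_N(v_1)+\cE_N(v_2)$. By \eqref{capclaim}, the total energy of the competitor is therefore at most that of $w$.
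\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmon}]
Consider a compact time interval on which the flow is a smooth Ricci flow. For a time-independent competitor $w=e^{-f/2}\le1$,
\begin{equation}\label{dE}
\tfrac{d}{dt}\cE_M(w)=\int_M\left[\Lap R+2\abs{\Ric}^2+\Ric(\D f,\D f)-R\left(R+\tfrac12\abs{\D f}^2\right)\right]e^{-f}dV.
\end{equation}
The absolute value of the right hand side is at most $L(1+\cE_M(w))$, with $L$ independent of $w$ and $t$. Hence $\lambda_2(g(t))$ is Lipschitz. Wherever it is differentiable, its derivative is \eqref{dE} evaluated at the minimizer.

For the minimizer we compute as in the closed case \cite{JLi}; the boundary terms vanish since $\tau>\frac12$. By \eqref{eqf} we have $\Lap e^{-f}=(R+\frac12\abs{\D f}^2)e^{-f}$, so the first and last terms in \eqref{dE} cancel. Put
\[
X=\int_M\Ric(\D f,\D f)e^{-f}dV,\qquad Y=\int_M\langle\D R,\D f\rangle e^{-f}dV.
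\]
The Bianchi identity gives $\int\langle\Ric,\D^2f\rangle e^{-f}dV=X-\frac12Y$. Commuting derivatives and using \eqref{eqf} gives
\[
\int_M\abs{\D^2f}^2e^{-f}dV=-\int_M\left\langle\D f,\D\left(\Lap f-\tfrac12\abs{\D f}^2\right)\right\rangle e^{-f}dV-X=Y-X.
\]
Therefore $\cD=2\int\abs{\Ric}^2e^{-f}dV+X=\frac{d}{dt}\lambda_2$ for almost every $t$.

Together with Lemma \ref{lemsurg}, \eqref{drop} and \eqref{chain}, this yields
\[
\int_{t_{k-1}}^{t_k}\cD\,dt\le\lambda_2(g(t_k))\le m(g(t_k))-m(g(t_k+)).
\]
For $\eps<\infty$ we sum over $k$. For $\eps=\infty$ we use $\int_0^t\cD\le\lambda_2(g(t))\le m_0$.
\end{proof}

\begin{rem}
For the behavior of the lowest eigenvalue of such operators under surgery on closed manifolds, see Perelman \cite[Sec.~8]{P2}, Kleiner-Lott \cite{KL} and Li-Mantoulidis \cite{LM}. Almost monotonicity of $\lambda_{AF}$ at surgery times is noted in \cite[Rem.~10]{H}.
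\end{rem}

\section{Long-time behavior I}\label{seclong1}

In this section $C$ denotes universal constants. Unless a domain or metric is indicated, $\norm{\cdot}_p$ is the norm of $L^p(\RR^3,g_E)$.

\begin{theorem}\label{thmreg}
There is a universal constant $C$ such that, for every admissible $(M,g_0)$ and every $\eps\in(0,\infty]$, no surgery occurs after time $T=Cm_0^2$. For $t\ge T$, the manifold $(M(t),g(t))$ is isometric to $(\RR^3,g_E+h(t))$, where
\begin{equation}
\norm{\p h(t)}_2^2\le Cm_0,\qquad\norm{\p^2h(t)}_2^2\le\frac{Cm_0}{t},\qquad\norm{h(t)}_\infty\le C\Big(\frac{m_0^2}{t}\Big)^{1/4}.
\end{equation}
Moreover, $\int_T^\infty\int\abs{\Ric}^2dVdt\le Cm_0$.
\end{theorem}

The proof has two parts. First we show that a time slice on which $m\cD$ is small is almost Euclidean. Then we show that the flow stays almost Euclidean.

\begin{prop}\label{propgap}
There is a universal $\eta_0>0$ with the following property. If $(M,g)$ is admissible and $m(g),\cD(g)\le\eta$ for some $\eta\in(0,\eta_0]$, then there is a diffeomorphism $M\to\RR^3$, equal to $z$ near infinity, in which $g=g_E+h$ with
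\[
\norm{\p h}_2^2+\norm{\p^2h}_2^2\le C\eta.
\]
\end{prop}

With $\int\abs{\mathrm{Rm}}^2$ in place of $\cD$, bi-Lipschitz closeness to $\RR^3$ is the theorem of Dong and Song \cite{DS2}. We cannot apply it, because there is no a priori lower bound for the weight $e^{-f}$. Like them, we use a continuity argument starting at infinity, together with the following three results. The use of the harmonic map below as an almost isometry follows \cite{DS1,DS2}.

\begin{enumerate}[(a)]
\item (Huisken-Ilmanen \cite[Lemma 4.1]{HI}.) There is an open connected neighborhood of infinity in $M$ whose metric completion $M'$, the \emph{exterior region}, has a compact, possibly empty, minimal boundary $\Sigma$ that minimizes area in its homology class in $M'$.
\item (Bray-Kazaras-Khuri-Stern \cite[Thm.~1.2 and Sec.~3.2]{BKKS}.) There are harmonic functions $x^1,x^2,x^3$ on $M'$, with Neumann condition on $\Sigma$ and asymptotic to $z^1,z^2,z^3$, and they satisfy
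\begin{equation}\label{bkks}
\int_{M'}\frac{\abs{\D^2x^i}^2}{\abs{\D x^i}}dV\le m(g).
\end{equation}
By Schauder estimates, $x-z=O_\infty(r^{1-\sigma})$ for any fixed $\sigma\in(\frac12,\tau)$.
\item (Yang \cite{Y}, in the form stated in \cite[Thm.~2.1]{DS2}.) For every $\nu>0$ there are $\eta',\rho,K>0$ with the following property. Let $\tilde g$ be a complete metric on a three-manifold with $\int\abs{\Ric_{\tilde g}}^2dV_{\tilde g}\le\eta'$ and $\mathrm{Vol}\,B_{\tilde g}(p,1)\ge\nu$. Then there is a chart centered at $p$, with image the Euclidean ball $B_\rho$, in which $\frac12g_E\le\tilde g\le2g_E$ and $\norm{\tilde g_{ij}}_{W^{2,2}(B_\rho)}\le K$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{propgap}]
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$.

\emph{Step 1: Integral estimates.} Integrating $\mathrm{div}(e^{-f}\abs{\D f}^2\D f)$ and applying the Cauchy-Schwarz inequality, we get
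\[
\int_M\abs{\D f}^4e^{-f}dV\le C\int_M\abs{\D^2f}^2e^{-f}dV\le C\eta.
\]
We absorb the weight into the complete metric $\tilde g=e^{2f}g$. Every covariant two-tensor $A$ satisfies $\abs{A}_{\tilde g}^2dV_{\tilde g}=\abs{A}_g^2e^{-f}dV_g$. Moreover, the $g$-norms of $\Ric_{\tilde g}-\Ric_g$ and $\tilde\D^2f$ are at most $C(\abs{\D^2f}+\abs{\D f}^2)$. Hence
\begin{equation}\label{tilde}
\int_M\left(\abs{\Ric_{\tilde g}}_{\tilde g}^2+\abs{\tilde\D^2f}_{\tilde g}^2+\abs{df}_{\tilde g}^4\right)dV_{\tilde g}\le C\eta.
\end{equation}

On $M'$ let $G$ be the matrix $(\langle\D x^i,\D x^j\rangle)$ and let $F=\min(1,\abs{G-I})$, with the Hilbert-Schmidt norm. By the Neumann condition, $G$ is singular on $\Sigma$, so $F=1$ there. We extend $F$ by $1$ to a Lipschitz function on $M$, and set $\Psi=F+f$. The set $\{\Psi<1\}$ lies in the interior of $M'$, and $x=(x^1,x^2,x^3)$ is a local diffeomorphism on it. By \eqref{bkks} and \eqref{chain},
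\begin{equation}\label{gradpsi}
\int_M\abs{\D F}^2dV+\int_M\abs{\D f}^2e^{-f}dV\le C\eta.
\end{equation}

Finally, every compactly supported Lipschitz function $v\ge0$ on $M'$ satisfies
\begin{equation}\label{trace}
\int_\Sigma v\,dA\le\int_{M'}\abs{\D v}\,dV.
\end{equation}
Indeed, for smooth $v$ and almost every $s>0$, (a) implies $\abs{\Sigma\cap\{v>s\}}\le\abs{\{v=s\}}$, and we can apply the coarea formula.\\

\emph{Step 2: An improvement estimate.} Let $H\subset\RR^3$ be a closed half-space, and let $\Phi:H\to\{\Psi\le\frac1{10}\}$ be a smooth map with $x\circ\Phi=\mathrm{id}$ and $\Psi\circ\Phi\to0$ at infinity. We claim that
\begin{equation}\label{improve}
\Psi(p)\le C\eta^{1/8}\qquad\textrm{for all }p\in\Phi(\p H).
\end{equation}

Both $\Phi^*g$ and $\Phi^*\tilde g$ lie between $\frac12g_E$ and $2g_E$. By \eqref{gradpsi} and the Sobolev inequality on $H$,
\begin{equation}\label{L6}
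\norm{\Psi\circ\Phi}_{L^6(H)}\le C\eta^{1/2}.
\end{equation}
Since $\Phi$ is injective, $B_{\tilde g}(p,1)$ has volume at least $C^{-1}$. So (c) gives a chart $B_\rho$ around $p$ with universal bounds. By \eqref{tilde} and Morrey's inequality, $0\le f\le1$ on $B_\rho$ if $\eta_0$ is small, and $\norm{f}_{W^{2,2}(B_\rho)}\le C$. Consequently
\begin{equation}\label{chart}
C^{-1}g_E\le g\le Cg_E\quad\textrm{on }B_\rho,\qquad\norm{g_{ij}}_{W^{2,2}(B_\rho)}\le C.
\end{equation}
The image under $\Phi$ of a half-ball of small universal radius around $x(p)$ is a subset $E\subset B_{\rho/4}$ of volume at least $C^{-1}$. Thus \eqref{gradpsi}, \eqref{L6} and the Poincar\'e inequality give
\begin{equation}\label{L2}
\norm{\Psi}_{L^2(B_\rho)}\le C\eta^{1/2}.
\end{equation}

Next we show that $\Sigma$, viewed as an immersed surface in $M$, does not meet $B_{\rho/2}$. Applying \eqref{trace} to the product of $F$ and a cutoff function gives
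\begin{equation}\label{smallarea}
\abs{\Sigma\cap B_{3\rho/4}}\le C\eta^{1/2}.
\end{equation}
Suppose $q\in\Sigma\cap B_{\rho/2}$. Let $y$ be the coordinate position vector field based at $q$, let $d=\abs{y}_g$, and let $A(s)=\int_\Sigma\chi(d/s)\,dA$ for $s$ less than a small universal constant. Applying \eqref{trace} to $\chi(d/2s)\abs{\p g}$, and using the bounds for $\p^2g$ in $L^2$ and for $\p g$ in $L^6$ from \eqref{chart}, we get
\[
\int_{\Sigma\cap\{d\le s\}}\abs{\p g}\,dA\le C\int_{\{d\le2s\}}\left(\abs{\p^2g}+\abs{\p g}^2+s^{-1}\abs{\p g}\right)\le Cs^{3/2}.
\]
Here we used $\D d=y/d+O(d\abs{\p g})$. Since also $\D y=I+O(d\abs{\p g})$ and $\chi'\le0$,
\[
\mathrm{div}_\Sigma\big(\chi(d/s)y\big)\ge2\chi(d/s)+\tfrac ds\chi'(d/s)-Cs\abs{\p g}\qquad\textrm{on }\{d\le s\}.
\]
The left hand side has integral zero, because $\Sigma$ is minimal. Hence $2A-sA'\le Cs^{5/2}$, that is, $(s^{-2}A)'\ge-Cs^{-1/2}$. As $\liminf_{s\to0}s^{-2}A(s)\ge\pi/4$, we get $A(s)\ge\pi s^2/8$ for a universal $s>0$. This contradicts \eqref{smallarea} if $\eta_0$ is small.

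So $B_{\rho/2}$ lies in the interior of $M'$. The function $\abs{\D x^i}^{1/2}$ has Dirichlet energy at most $\eta/4$ by \eqref{bkks}, and is at most $2$ on $E$. Its $L^6(B_{\rho/2})$-norm is therefore at most $C$. Since $W^{2,2}\subset C^{1/2}$, the Schauder estimate for the divergence form equation $\Lap_gx^i=0$ bounds $\p x^i$ in $C^{1/2}(B_{\rho/4})$. Thus $\norm{\Psi}_{C^{1/2}(B_{\rho/4})}\le C$, and $\Psi\ge\Psi(p)/2$ on a ball of radius $C^{-1}\Psi(p)^2$. Now \eqref{L2} gives $\Psi(p)^8\le C\eta$, which is \eqref{improve}.\\

\emph{Step 3: Inverting $x$.} Let $\Omega_s=\{\xi\in\RR^3:\abs{\xi}>s\}$. For large $s$, the map $x$ is a diffeomorphism from a neighborhood of infinity onto $\Omega_s$. Call $s\ge0$ \emph{good} if this inverse continues to a smooth map $\Phi:\Omega_s\to\{\Psi\le\frac1{10}\}$ with $x\circ\Phi=\mathrm{id}$. Large $s$ are good. The continuation is unique, since $\Omega_s$ is connected and $x$ is a local diffeomorphism on $\{\Psi<1\}$. Hence the infimum $s_*$ of the good values is good.

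Every point of $\Omega_{s_*}$ lies on the boundary of a closed half-space contained in $\Omega_{s_*}$. By \eqref{improve}, $\Psi\circ\Phi\le C\eta^{1/8}\le\frac1{20}$. The map $\Phi$ is Lipschitz, so it extends continuously to $\overline{\Omega}_{s_*}$ with the same bound. On the compact set $\Phi(\p\Omega_{s_*})$ the map $x$ is injective and has invertible differential, so it is a diffeomorphism on a neighborhood of this set. Its inverse there continues $\Phi$ across $\p\Omega_{s_*}$. It follows that $s_*=0$ and that $\Phi$ extends smoothly to $\RR^3$. Since $\Phi^*g$ is complete, $\Phi:\RR^3\to M$ is a covering map. It is also injective, hence a diffeomorphism.\\

\emph{Step 4: Conclusion.} Write $g=g_E+h$ in the global harmonic coordinates $x$. We have shown that $\abs{h}+f\le C\eta^{1/8}$. In particular $\norm{\Ric}_2^2\le C\eta$. Since $\Gamma_{ij}^k=-\D_i\D_jx^k$, inequality \eqref{bkks} gives $\norm{\p h}_2^2\le C\eta$. In harmonic coordinates $g^{ij}\p_i\p_jh=-2\Ric+O(\abs{\p h}^2)$. Using $\norm{\p h}_4^2\le C\norm{h}_\infty\norm{\p^2h}_2$, we obtain
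\[
\norm{\p^2h}_2\le C\norm{\Ric}_2+C\norm{h}_\infty\norm{\p^2h}_2.
\]
The last term is finite because $h=O_\infty(r^{-\sigma})$, so it can be absorbed.

It remains to replace $x$ by $x+(1-\chi(\abs{x}/L))(z-x)$, which is a global chart for large $L$. In this chart $h$ is unchanged for $\abs{x}\le L/2$, and is $O_\infty(r^{-\sigma})$ uniformly in $L$. Since $\sigma>\frac12$, the change in $\norm{\p h}_2^2+\norm{\p^2h}_2^2$ tends to zero as $L\to\infty$.
\end{proof}

From now on, $\Lap$ without a subscript is the Euclidean Laplacian. For a symmetric tensor $h=O_\infty(r^{-\tau})$ on $\RR^3$ we abbreviate
\[
a=\norm{\p h}_2,\qquad b=\norm{\p^2h}_2,\qquad c=\norm{\p^3h}_2,\qquad\kappa=(ab)^{1/2}.
\]
The quantity $\kappa$ is scale invariant. The Sobolev and interpolation inequalities give
\begin{equation}\label{sob}
\norm{h}_\infty+\norm{\p h}_3\le C\kappa,\qquad\norm{h}_6\le Ca,\qquad\norm{\p h}_6\le Cb,\qquad b^2\le ac.
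\end{equation}
The Ricci-DeTurck flow of $g=g_E+h$ with background $g_E$ has the form
\begin{equation}\label{deturck}
\p_th=\Lap h+Q,\qquad Q=(g^{ij}-\delta^{ij})\p_i\p_jh+g^{-1}*g^{-1}*\p h*\p h.
\end{equation}

\begin{prop}\label{propstab}
There is a universal $\kappa_0>0$ with the following property. Let $\eps\in(0,\infty]$, and let $t_*$ be neither a surgery time nor a rescaling time. Suppose that $g(t_*)=g_E+h(t_*)$ in a global chart equal to $z$ near infinity, with $\kappa(t_*)\le\kappa_0$. Then no surgery occurs after $t_*$. Up to diffeomorphisms, the flow is given by metrics $g_E+h(t)$, where $h$ solves \eqref{deturck} between the rescaling times and jumps by $J_k=(w_k^4-1)(g_E+h(t_k))$ at $t_k$. For all $t\ge s\ge t_*$,
\begin{equation}\label{stab}
a(t)^2+\int_s^\infty b^2\le Ca(s)^2,\qquad b(t)^2+\int_s^\infty c^2\le Cb(s)^2,
\end{equation}
and consequently
\begin{equation}\label{smoothing}
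(t-s)\,b(t)^2\le Ca(s)^2.
\end{equation}
\end{prop}

\begin{proof}
In Steps 1 and 2 we assume that $\kappa$ is less than a small universal constant.

\emph{Step 1: The Ricci flow.} For smooth initial data with bounded derivatives and small supremum, \eqref{deturck} has a solution for all times with small supremum and bounded derivatives \cite{Shi,SSS,KoL}. The decay $h=O_\infty(r^{-\tau})$ persists on bounded time intervals. Indeed, $\abs{h}^2$ is a subsolution of $\p_t-g^{ij}\p_i\p_j$. For $l\ge1$, the tensor $\p^lh$ solves a linear system with this principal part, bounded coefficients, and a source made of products of lower derivatives. So one can compare $\abs{\p^lh}^2$ inductively with $L_le^{L_lt}(1+r^2)^{-\tau-l}$ for large $L_l$.

By uniqueness \cite{CZ}, this solution agrees with the Ricci flow until the first surgery, up to diffeomorphisms. These are generated by a vector field that is $O_\infty(r^{-1-\tau})$, so they do not affect the mass. Since $\frac12g_E\le g\le2g_E$, every ball of radius $s$ has volume at least $s^3/C$. If $\delta_*$ is small, this excludes $\delta$-necks at all scales, so no surgery takes place.

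We have $\abs{\p Q}\le C(\abs{h}\abs{\p^3h}+\abs{\p h}\abs{\p^2h}+\abs{\p h}^3)$. By \eqref{sob} and $b^3\le\kappa^2c$,
\[
\norm{Q}_2\le C\kappa b,\qquad\norm{\p Q}_2\le C\kappa c.
\]
In the same way, $\norm{\Ric}_2\le Cb$ and $\norm{\p\Ric}_2\le Cc$. Integration by parts in \eqref{deturck} now gives
\begin{equation}\label{energy}
\tfrac{d}{dt}a^2\le-b^2,\qquad\tfrac{d}{dt}b^2\le-c^2.
\end{equation}
In particular, $\kappa$ stays small until the next rescaling.

Since $R\ge0$, the equation $\p_tR=\Lap_gR+2\abs{\Ric}^2$ implies
\[
\tfrac{d}{dt}\norm{R}_{L^p(g)}\le2\norm{\Ric}_{L^{2p}(g)}^2,\qquad p=1,2.
\]
If $t_{k-1}>t_*$, the step $(t_{k-1},t_k]$ starts with $R=0$, and we conclude that
\begin{equation}\label{Rk}
\norm{R(t_k)}_1+\norm{R(t_k)}_2\le Cd_k,\qquad\textrm{where}\quad d_k:=\int_{t_{k-1}}^{t_k}(b^2+c^2)\,dt.
\end{equation}

\emph{Step 2: The conformal rescaling.} At time $t_k$ put $u_k=w_k-1$, so that $\abs{u_k}\le1$ and $8\Lap_gu_k=Rw_k$. Testing with $u_k$ gives $\norm{\p u_k}_2^2\le C\abs{\int Ru_k\,dV}$. We can estimate the right hand side by H\"older's inequality. We can also write $R\sqrt{\det g}=\p(O(\abs{\p h}))+O(\abs{\p h}^2)$ and integrate by parts. With $\norm{u_k}_6\le C\norm{\p u_k}_2$, the two methods give
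\begin{equation}\label{u1}
\norm{\p u_k}_2\le C\min\left(\norm{R}_{6/5},a\right).
\end{equation}
Next, $\abs{\Lap u_k}\le C(R+\abs{h}\abs{\p^2u_k}+\abs{\p h}\abs{\p u_k})$. The last two terms have $L^2$-norm at most $C\kappa\norm{\p^2u_k}_2$, so
\begin{equation}\label{u2}
\norm{\p^2u_k}_2\le C\norm{R}_2\le Cb.
\end{equation}
In particular $\norm{\p u_k}_3\le C\kappa$, and the product rule yields
\[
\norm{\p J_k}_2\le C\norm{\p u_k}_2,\qquad\norm{\p^2J_k}_2\le C\left(\norm{\p^2u_k}_2+b\norm{u_k}_\infty\right).
\]
This has two consequences. First, any rescaling increases $a$ and $b$ at most by a universal factor. Second, if \eqref{Rk} holds and $b(t_k)\le1$, then $\norm{u_k}_\infty\le C\norm{\p u_k}_{W^{1,2}}$, \eqref{u1} and \eqref{u2} give
\begin{equation}\label{jump}
\norm{\p J_k}_{W^{1,2}}\le C\norm{\p u_k}_{W^{1,2}}\le Cd_k.
\end{equation}

\emph{Step 3: Iteration.} Let $s=t_*$, and rescale the flow parabolically so that $a(s)=b(s)=\kappa(s)$; if $h(s)=0$ there is nothing to prove. This changes $\eps$, but none of our constants depends on $\eps$. Put $N=a^2+b^2$. Until the first rescaling time $t_j\ge s$ we can use \eqref{energy}, and $N(t_j+)\le CN(s)$ by Step 2.

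Suppose that $k>j$ and that $N(t_{k-1}+)$ is small. By \eqref{energy},
\[
N(t_k)+d_k\le N(t_{k-1}+).
\]
In particular $N(t_k)$ and $d_k$ are small, and \eqref{jump} gives
\[
N(t_k+)\le N(t_k)+CN(t_k)^{1/2}d_k+Cd_k^2\le N(t_{k-1}+)-\tfrac12d_k.
\]
If $\kappa_0$ is small, induction shows that Steps 1 and 2 apply at all later times, and that $N(t)+\int_s^\infty(b^2+c^2)\le CN(s)$. Since $a(s)=b(s)$, this proves the scale invariant inequalities \eqref{stab} for $s=t_*$.

It follows that $\kappa(s)\le C\kappa_0$ for all $s\ge t_*$. After decreasing $\kappa_0$, the same argument therefore applies to every $s\ge t_*$. Finally, $(t-s)b(t)^2\le C\int_s^tb^2\le Ca(s)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmreg}]
Let $\eta\le\eta_0$ be a small universal constant, and rescale the flow parabolically so that $m_0=\eta$. By Theorem \ref{thmmon}, there is a time $t_*\in(0,2)$, neither a surgery time nor a rescaling time, with $\cD(g(t_*))\le\eta$. Also $m(g(t_*))\le\eta$. Proposition \ref{propgap} gives a chart with $a(t_*)^2+b(t_*)^2\le C\eta$. For small $\eta$ we can thus apply Proposition \ref{propstab}. The assertions for $t\ge4=4\eta^{-2}m_0^2$ follow from \eqref{stab}, \eqref{smoothing}, \eqref{sob} and $\norm{\Ric}_2\le Cb$, and they are invariant under scaling back.
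\end{proof}

\begin{rem}
Scaling any example with nontrivial topology shows that the power $m_0^2$ cannot be changed. The theorem also implies that $\int_0^\infty\int\abs{\Ric}^2dVdt$ is finite for every $\eps$. Such a bound was predicted for small $\eps$ in \cite[Sec.~6]{H}.
\end{rem}

\section{Long-time behavior II}\label{seclong2}

Theorem \ref{thmreg} does not by itself force the mass to decay, since it also holds for the Ricci flow. We now assume $\eps<\infty$ and use that the metrics $g(t_k+)$ are scalar flat.\\

For $\xi\in\RR^3\setminus\{0\}$, let $P(\xi)$ be the orthogonal projection from the symmetric matrices onto $\{A:A\xi=0,\ \mathrm{tr}A=0\}$. The corresponding Fourier multiplier $h\mapsto h^{TT}$ is an orthogonal projection on the space $\dot H^1$ of $L^6$-tensors with gradient in $L^2$. It commutes with $e^{t\Lap}$ and annihilates all tensors of the form $\varphi g_E$.

\begin{theorem}\label{thmmain}
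Let $(M,g_0)$ be admissible of order $\tau\in(\frac12,1]$, and let $\eps\in(0,\infty)$. Let $h_0$ be a smooth symmetric tensor on $\RR^3$ that equals $g_0-g_E$ near infinity. Then the mass-decreasing flow satisfies
\begin{equation}\label{main}
\sqrt{m(g(t))}=\tfrac12\norm{\p e^{t\Lap}h_0^{TT}}_2+O(t^{\frac14-\tau})\qquad\textrm{as }t\to\infty.
\end{equation}
In particular $m(g(t))=O(t^{\frac12-\tau})$, and $\lim_{t\to\infty}m(g(t))=0$.
\end{theorem}

It is classical that the second variation of the mass at Euclidean space, among scalar flat metrics, is given by the Dirichlet energy of the transverse traceless part \cite{BD}. We need a version with a scale invariant error term, which we deduce from Witten's formula.

\begin{lemma}\label{lemmass}
Let $g=g_E+h$ be scalar flat on $\RR^3$, with $h=O_\infty(r^{-\tau})$ and $\kappa$ less than a small universal constant. Then, with a universal $C$,
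\[
\left|\sqrt{m(g)}-\tfrac12\norm{\p h^{TT}}_2\right|\le C\kappa a.
\]
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to terms of $L^2$-norm at most $C\kappa a$. The Fourier transform gives a decomposition in $\dot H^1$,
\[
h_{ij}=\theta_{ij}+\varphi\delta_{ij}+B_{ij}+B_{ji},\qquad\theta=h^{TT},\qquad\p_kB_{ij}=\p_iB_{kj}.
\]
The linearized scalar curvature is $\p_i\p_jh_{ij}-\Lap h_{ii}=-2\Lap\varphi$. Hence $R=0$ implies $\Lap\varphi=\p(O(\abs{h}\abs{\p h}))+O(\abs{\p h}^2)$. By \eqref{sob}, the $L^2$-norm of $\abs{h}\abs{\p h}$ and the $L^{6/5}$-norm of $\abs{\p h}^2$ are at most $C\kappa a$. Therefore $\p\varphi\approx0$.

Trivialize the spinor bundle using the orthonormal frame $e_i=(g^{-1/2})_{ij}\p_j$. Let $\gamma_i$ be the Clifford matrices, and let $\psi_0$ be a constant unit spinor. By Witten's theorem \cite{W}, \cite[Sec.~6]{Ba}, there is a spinor $\psi=\psi_0+\zeta$ with $\zeta\in\dot H^1$ such that
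\begin{equation}\label{witten}
\sum_i\gamma_i\D_{e_i}\psi=0,\qquad m(g)=4\int\abs{\D\psi}^2dV_g.
\end{equation}
The formula for the spin connection gives
\begin{gather*}
\D_{e_i}\psi=\p_i\zeta+\omega_i(h)\psi_0+O\left(\abs{h}\abs{\p\zeta}+\abs{\p h}\abs{\zeta}+\abs{h}\abs{\p h}\right),\\
\omega_i(h)=\tfrac14\sum_{j<k}(\p_jh_{ik}-\p_kh_{ij})\gamma_j\gamma_k.
\end{gather*}
On $\dot H^1$ we have $\norm{\sum\gamma_i\p_i\zeta}_2=\norm{\p\zeta}_2$. So the Dirac equation yields $\norm{\p\zeta}_2\le Ca+C\kappa\norm{\p\zeta}_2$. Hence $\norm{\p\zeta}_2\le Ca$, and the error term above is $\approx0$. Moreover, $\omega_i(\varphi g_E)\approx0$ and $\omega_i(B+B^T)=\frac14\p_i\sum_{j<k}(B_{jk}-B_{kj})\gamma_j\gamma_k$. Thus, for some $\zeta'\in\dot H^1$,
\[
\D_{e_i}\psi\approx\p_i\zeta'+\omega_i(\theta)\psi_0.
\]
Since $\theta$ is symmetric, traceless and divergence free, $\sum\gamma_i\omega_i(\theta)=0$. Using the Dirac equation again, we get $\p\zeta'\approx0$. Finally, in dimension three,
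\[
\sum_i\norm{\omega_i(\theta)\psi_0}_2^2=\tfrac1{16}\sum_i\sum_{j<k}\norm{\p_j\theta_{ik}-\p_k\theta_{ij}}_2^2=\tfrac1{16}\norm{\p\theta}_2^2.
\]
The lemma follows from \eqref{witten}, since $\sqrt{\det g}=1+O(\kappa)$.
\end{proof}

We will use the standard heat kernel estimates
\begin{equation}\label{heat}
\norm{\p^je^{t\Lap}v}_q\le Ct^{-\frac j2-\frac32(\frac1p-\frac1q)}\norm{v}_p,\qquad1\le p\le q\le\infty.
\end{equation}
If $1<p<q<\infty$, they remain true with the weak norm $\norm{v}_{p,\infty}$ on the right. They imply
\begin{equation}\label{tail}
\norm{\p e^{t\Lap}v}_2=O(t^{\frac14-\frac\beta2})\qquad\textrm{if }v=O_\infty(r^{-\beta}),\quad\tfrac12<\beta<3.
\end{equation}
To see this, cut off $v$ at radius $\sqrt t$. The inner part has $L^1$-norm $O(t^{(3-\beta)/2})$, and the gradient of the outer part has $L^2$-norm $O(t^{1/4-\beta/2})$.

\begin{proof}[Proof of Theorem \ref{thmmain}]
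In this proof, constants may depend on the flow. We rescale so that $\eps=1$, and use the tensor $h(t)$ from the proof of Theorem \ref{thmreg}. Choose an integer $k_0>T$ so large that, from time $k_0$ on, $b\le1$ and $\kappa$ is as small as Lemma \ref{lemmass} requires. Put $h_*=h(k_0+)$.

Near infinity, each Ricci or Ricci-DeTurck step changes the metric by $O_\infty(r^{-2-\tau})$, and each rescaling multiplies it by $1+O_\infty(r^{-\tau})$. The chart of Proposition \ref{propgap} equals $z$ near infinity. Therefore
\[
h_*=h_0+\varphi g_E+O_\infty(r^{-2\tau}),\qquad\varphi=O_\infty(r^{-\tau}).
\]
By \eqref{tail}, replacing $h_0$ by $h_*$ changes the right hand side of \eqref{main} by $O(t^{1/4-\tau})$. A bounded shift of time changes it by $O(t^{-1})$. We may thus move $k_0$ to time zero, and it suffices to prove \eqref{main} with $h_*$ in place of $h_0$, for the metrics $g(t+)$ at integer times $t$.

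For the rest of the proof we take $h$ to be continuous from the right. Duhamel's formula reads
\begin{equation}\label{duhamel}
h(t)=e^{t\Lap}h_*+\int_0^te^{(t-s)\Lap}Q(s)\,ds+\sum_{1\le k\le t}e^{(t-k)\Lap}J_k.
\end{equation}
By \eqref{stab} and \eqref{smoothing},
\begin{equation}\label{crude}
a(t)\le C,\qquad b(t)\le C(1+t)^{-1/2},\qquad\sum_kd_k\le C,\qquad d_k\le C/k.
\end{equation}
Splitting the sum at $k=t/2$, we deduce for $t\ge1$ and $0<\gamma<1$ that
\begin{equation}\label{sum}
\sum_{1\le k\le t}(1+t-k)^{-\gamma}d_k\le C_\gamma t^{-\gamma}.
\end{equation}

\emph{Step 1: The jumps.} With $A^{ij}=\sqrt{\det g}\,g^{ij}-\delta^{ij}$, the equation for $u_k=w_k-1$ is
\[
\Lap u_k=\tfrac18\sqrt{\det g}\,Rw_k-\p_i(A^{ij}\p_ju_k).
\]
The first term on the right has $L^1$-norm at most $Cd_k$ by \eqref{Rk}. By \eqref{jump}, $\norm{A\,\p u_k}_{3/2}\le C\norm{h}_6\norm{\p u_k}_2\le Cd_k$. The Newtonian kernel lies in $L^{3,\infty}$, and its gradient lies in $L^{3/2,\infty}$. Using this for the first term, and the Calder\'on-Zygmund and Sobolev inequalities for the second, we get $\norm{u_k}_{3,\infty}+\norm{\p u_k}_{3/2,\infty}\le Cd_k$. Now $\abs{J_k}\le C\abs{u_k}$ and $\abs{\p J_k}\le C(\abs{\p u_k}+\abs{u_k}\abs{\p h})$, where $\norm{u_k\p h}_{3/2}\le a\norm{u_k}_6\le Cd_k$. Hence
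\begin{equation}\label{jump2}
\norm{J_k}_{3,\infty}+\norm{\p J_k}_{3/2,\infty}+\norm{\p J_k}_2\le Cd_k.
\end{equation}

\emph{Step 2: Decay of $h$.} By \eqref{sob} and \eqref{crude}, $\norm{Q(s)}_{3/2}\le Ca(s)b(s)\le Cs^{-1/2}$. We insert this and \eqref{jump2} into \eqref{duhamel}. By \eqref{heat} and \eqref{tail}, for $t\ge1$,
\[
a(t)\le Ct^{\frac14-\frac\tau2}+C\int_0^t(t-s)^{-\frac34}s^{-\frac12}ds+C\sum_{1\le k\le t}(1+t-k)^{-\frac14}d_k.
\]
The last two terms are $O(t^{-1/4})$. Since $\tau\le1$, and by \eqref{smoothing} with $s=t/2$,
\begin{equation}\label{decay}
a(t)\le C(1+t)^{\frac14-\frac\tau2},\qquad b(t)\le C(1+t)^{-\frac14-\frac\tau2},\qquad\kappa(t)\le C(1+t)^{-\frac\tau2}.
\end{equation}
Similarly,
\[
\norm{h(t)-e^{t\Lap}h_*}_{3,\infty}\le C\int_0^t(t-s)^{-\frac12}s^{-\frac12}ds+C\sum_kd_k\le C.
\]
This difference is also bounded in $L^\infty$, and $h_*\in L^{3/\tau,\infty}$. Hence
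\begin{equation}\label{weak}
\norm{h(t)}_{3/\tau,\infty}\le C.
\end{equation}

\emph{Step 3: The transverse traceless part.} We have $J_k=(w_k^4-1)g_E+K_k$, where $K_k=(w_k^4-1)h(k-)$. Thus $J_k^{TT}=K_k^{TT}$. By \eqref{sob} and \eqref{jump}, $\norm{\p K_k}_2\le Cd_k$. By Step 1, \eqref{weak} and H\"older's inequality for weak norms, $\norm{K_k}_{3/(1+\tau),\infty}\le Cd_k$. Since $\frac32\le\frac3{1+\tau}<2$, the estimates \eqref{heat} and \eqref{sum} give
\[
\sum_{1\le k\le t}\norm{\p e^{(t-k)\Lap}J_k^{TT}}_2\le C\sum_{1\le k\le t}(1+t-k)^{-\frac14-\frac\tau2}d_k\le Ct^{-\frac14-\frac\tau2}\le Ct^{\frac14-\tau}.
\]
For $s\le t/2$ we write $Q=\p_iQ^i+Q^0$, where $Q^i=(g^{ij}-\delta^{ij})\p_jh$ and $\abs{Q^0}\le C\abs{\p h}^2$. Then $\norm{Q^i}_{3/2}+\norm{Q^0}_1\le Ca^2$. For $s\ge t/2$ we use $\norm{Q}_{3/2}\le Cab$. By \eqref{heat} and \eqref{decay},
\begin{align*}
\int_0^t\norm{\p e^{(t-s)\Lap}Q(s)}_2\,ds&\le Ct^{-\frac54}\int_0^{t/2}(1+s)^{\frac12-\tau}ds+Ct^{-\tau}\int_{t/2}^t(t-s)^{-\frac34}ds\\
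&\le Ct^{\frac14-\tau}.
\end{align*}
Projecting \eqref{duhamel}, we conclude that
\begin{equation}\label{ttdiff}
\norm{\p h(t)^{TT}-\p e^{t\Lap}h_*^{TT}}_2\le Ct^{\frac14-\tau}.
\end{equation}

At integer times $g_E+h(t)$ is scalar flat, and $\kappa a\le Ct^{1/4-\tau}$ by \eqref{decay}. So \eqref{main} follows from Lemma \ref{lemmass} and \eqref{ttdiff}. The bound $m(g(t))=O(t^{1/2-\tau})$ then follows from \eqref{tail} with $\beta=\tau$.
\end{proof}

\begin{cor}\label{corschw}
Suppose that $g_0=(1+\varphi)g_E+O_\infty(r^{-2})$ near infinity, with $\varphi=O_\infty(r^{-1})$, as is the case for asymptotically Schwarzschild metrics. Then $m(g(t))=O(t^{-3/2})$.
\end{cor}

\begin{proof}
Since $(\varphi g_E)^{TT}=0$, the estimate \eqref{tail} with $\beta=2$ shows that both terms on the right of \eqref{main} are $O(t^{-3/4})$.
\end{proof}

\begin{cor}\label{corsharp}
For every $\tau\in(\frac12,1]$ there are scalar flat admissible metrics of order $\tau$ on $\RR^3$, arbitrarily close to $g_E$, such that for every $\eps\in(0,\infty)$ the limit
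\[
\lim_{t\to\infty}t^{\tau-\frac12}\,m(g(t))
\]
exists and is positive. For $\tau=1$, these flows satisfy
\[
\inf_k\frac{\lambda_{AF}(g(t_k))}{m(g(t_k))^2}=0.
\]
\end{cor}

\begin{proof}
Fix a traceless symmetric matrix $A\neq0$, and define $\theta$ by
\[
\hat\theta(\xi)=\abs{\xi}^{\tau-3}e^{-\abs{\xi}^2}P(\xi)A.
\]
Then $\theta$ is real, transverse and traceless. It is the convolution of a Gaussian with a tensor that is homogeneous of degree $-\tau$ and smooth away from the origin, so $\theta=O_\infty(r^{-\tau})$. By Plancherel's theorem, $\norm{\p e^{t\Lap}\theta}_2^2=c_0(1+t)^{1/2-\tau}$ with $c_0>0$.

The linearized scalar curvature of $\theta$ vanishes. Hence the metric $g_s=g_E+s\theta$ has scalar curvature $s^2O_\infty(r^{-2-2\tau})$, uniformly for small $s$. Since $2+2\tau>3$, for small $s\ne0$ the equation $(-8\Lap_{g_s}+R_{g_s})w=0$ has a positive solution with $w-1=s^2O_\infty(r^{-1})$, compare \cite[Lemma 3.2]{SY}. The metric $g_0=w^4g_s$ is scalar flat and admissible, and
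\[
g_0-g_E=s\theta+(w^4-1)g_E+O_\infty(r^{-2\tau}).
\]
By \eqref{main} and \eqref{tail}, $t^{\tau-1/2}m(g(t))\to c_0s^2/4$. If $\tau=1$ and the infimum in the statement were positive, then \cite[Thm.~12]{H} would give $m(g(t))\le C/t$, a contradiction.
\end{proof}

\section{Problems and Questions}\label{secopen}
The following questions are not answered by our results.
\begin{itemize}
\item Can the positive mass theorem be removed from the argument, so that the flow gives a new proof of it, as asked in \cite{H}?
\item Do the flows converge, as $\eps\to0$, to a solution through singularities of the equation studied in \cite{LQZ}?
\item What is the best constant $C$ such that $M(t)\cong\RR^3$ for $t>Cm_0^2$?
\end{itemize}
Regarding the first question, positivity of the mass enters in Theorem \ref{thmmon}, and again through \eqref{bkks} and \eqref{witten}. Regarding the second, the estimates of Theorems \ref{thmmon} and \ref{thmreg} are uniform in $\eps$, so the main difficulty lies in the time interval $[0,Cm_0^2]$.

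\end{document}
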